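\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Mc}{\mathcal{M}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\dtv}{\mathsf{D}_{\mathsf{TV}}}
\newcommand{\dft}{\mathsf{D}_{\mathsf{FT}}}
\newcommand{\dit}{\mathsf{D}_{\mathsf{IT}}}

\title{Linear Distances between Markov Chains\\ via Two Independent Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daca, Henzinger, K\v{r}et\'insk\'y and Petrov showed that simulation runs suffice to estimate the finite-trace distance between two Markov chains, but not their total variation distance. We give short, self-contained proofs of both results. The positive one rests on a single inequality: ignoring words longer than $k$ costs at most the square root of the probability that two independent runs first disagree after step $k$. This yields the original quantitative bound with no analysis of periodic words.
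\end{abstract}

\section{Introduction}

Two probabilistic systems can be compared by asking how far apart they put the probabilities of the same observation. If all measurable sets of traces count as observations, the answer is the \emph{total variation distance}. If only finite prefixes count, it is the \emph{finite-trace distance} $\dft$. Daca, Henzinger, K\v{r}et\'insk\'y and Petrov~\cite{DHKP} studied these distances for black-box Markov chains, of which one knows only a lower bound $p$ on the non-zero transition probabilities. Their two principal results are that the first distance cannot be estimated from simulations and that the second can.

The difficulty in the positive result is that $\dft$ is a supremum over words of all lengths. It is resolved by a truncation theorem \cite[Theorem~3]{DHKP}:\footnote{Numbers and statements from \cite{DHKP} refer to its arXiv version.} for chains with at most $n$ states, the words of length at most
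\begin{equation}\label{eq:old}
n^2\left\lceil\frac{\log\epsilon}{\log(1-p^{n^2})}\right\rceil+2n
\end{equation}
determine $\dft$ up to $\epsilon$. The proof takes seven lemmas. It separates deterministic from branching states, shows that the former emit ultimately periodic words, and deduces that every long, likely word is ultimately periodic.

In this paper we run the two chains independently and consider only the first time $T$ at which their labels differ. A long word can improve substantially on its prefix of length $k$ only if one chain is likely to emit the word, while the other is likely to emit the prefix and then deviate. When both happen, $k<T<\infty$. Since $T$ is a hitting time in a finite chain, this is unlikely for large $k$.

The paper contains the following.
\begin{itemize}
\item A proof of the truncation theorem from two short lemmas (Section~\ref{ssec:unbounded}). It gives the bound \eqref{eq:old}, even without the term $2n$. This is our main contribution.
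\item The remaining steps to estimability, with a guarantee for finite samples and without knowledge of $n$, and a one-paragraph proof of the negative result.
\item Two by-products: the same lemmas handle the infinite-trace distance, and both occurrences of $n^2$ in \eqref{eq:old} can be replaced by $2n$.
\end{itemize}

\subsection{Related work}

For chains that are given explicitly, the total variation distance is studied in \cite{CK,Kiefer}. Continuity of trace-based distances is the subject of \cite{JMLM}, and \cite{BAJ} treats a discounted distance, for which truncation is controlled by the discount. Black-box methods for unbounded properties are surveyed in \cite{Survey}. We know of no proof of the truncation theorem other than the approach of \cite{DHKP}.

Firstly, our proof of the \emph{negative result} keeps the example and the idea of \cite{DHKP}, and dispenses with the auxiliary decision problem, the quantiles and the central limit theorem. The obstruction is a classical one in statistics; see \cite{BS,HW,Donoho}.

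Secondly, for the \emph{positive result}, the probability that independent runs agree is a familiar quantity. It is used to compare hidden Markov models \cite{LPN}, to compute $L_2$ distances between probabilistic automata \cite{CMR}, and to compute R\'enyi entropies \cite{BrS}. Our Lemma~\ref{lem:tail} is the usual geometric bound for a hitting time. Its ingredients, counting pairs of states and cutting runs into blocks, also occur in \cite[Lemmas~2, 3 and~5]{DHKP}. The step we believe to be new is Lemma~\ref{lem:key}, which reduces truncation to this hitting time. The use of $p$ to decide when a black-box chain has been explored enough goes back at least to \cite{Faster}.

\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:problem} fix the notation and the estimation problem. Section~\ref{sec:neg} proves the negative result and Section~\ref{sec:pos} the positive one. Section~\ref{sec:disc} contains the by-products, and Section~\ref{sec:concl} concludes.

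\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite alphabet.

\begin{definition}[Markov chain]
A \emph{Markov chain} $\Mc=(S,\mathbf P,\mu,L)$ consists of a finite set $S$ of states, a stochastic matrix $\mathbf P$ on $S$, an initial distribution $\mu$ on $S$, and a labelling $L:S\to\Sigma$.
\end{definition}

A \emph{path} is a finite sequence of states joined by transitions of positive probability, and its \emph{length} is its number of states. A \emph{run} is the random infinite sequence of states generated by $\mu$ and $\mathbf P$. The \emph{trace} of a path or run is its sequence of labels.

For chains $\Mc_1,\Mc_2$, let $\pr_i$ be the distribution of the trace of a run of $\Mc_i$. For a finite or infinite word $w$, we write $\pr_i(w)$ for the probability that the trace starts with $w$; for infinite $w$ this means that it equals $w$. The prefix of $w$ of length $k$ is $w{\downarrow}k$.

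\begin{definition}[Distances]
The \emph{total variation distance} $\dtv$ is the supremum of $|\pr_1(X)-\pr_2(X)|$ over measurable $X\subseteq\Sigma^\omega$. The \emph{finite-trace} and \emph{infinite-trace distances} are
\[
\dft=\sup_{w\in\Sigma^+}|\pr_1(w)-\pr_2(w)|,\qquad
\dit=\sup_{w\in\Sigma^\omega}|\pr_1(w)-\pr_2(w)|.
\]
We also put $\dft^k=\max_{w\in\Sigma^k}|\pr_1(w)-\pr_2(w)|$ and $\dft^{\le k}=\max_{1\le j\le k}\dft^j$.
\end{definition}

Throughout, $p\in(0,1)$ is a lower bound on the non-zero transition probabilities of both chains. Nothing is assumed about the initial distributions.

\section{Problem Statement}\label{sec:problem}

We use the model of \cite{DHKP}.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{
An \emph{estimator} for a distance $\mathsf D$ receives $p$ and numbers $\alpha,\delta\in(0,1)$. It may repeatedly request, from either chain, a prefix of a fresh run, of a length it chooses. It must halt almost surely and return an interval $I$ of length at most $\delta$ with $\prob[\mathsf D(\Mc_1,\Mc_2)\in I]\ge1-\alpha$.
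}}
\medskip

A distance is \emph{estimable} if it has an estimator. We allow estimators to be adaptive and randomized.

\section{Inestimability: Total variation distance}\label{sec:neg}

\begin{theorem}[{\cite[Theorem~1]{DHKP}}]\label{thm:tv}
Fix any $\delta<1$ and $\alpha<\frac12$. There is no estimator for $\dtv$ with these parameters, even for two-state chains and $p=\frac14$.
\end{theorem}

\begin{proof}
For $0\le\tau\le\frac14$, let $\Mc(\tau)$ have two states, labelled $a$ and $b$, with the initial distribution and both rows of the matrix equal to $(\frac12-\tau,\frac12+\tau)$. Its states are i.i.d., so by the strong law of large numbers $\dtv(\Mc(0),\Mc(\tau))=1$ for $\tau>0$. Run a supposed estimator on $\Mc(0)$ and $\Mc(\tau)$, answering all requests to the second chain from one i.i.d.\ sequence. Let $E_q$ be the event that it halts with $0\in I$ after reading at most $q$ terms of this sequence. For $\tau=0$ the distance is $0$, so $\prob_0[\bigcup_qE_q]\ge1-\alpha>\alpha$, and we can fix $q$ with $\prob_0[E_q]>\alpha$. Each value of the first $q$ terms is at least $(1-2\tau)^q$ times as likely under $\tau$ as under $0$, and the other randomness does not depend on $\tau$. Hence, for small $\tau>0$,
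\[
\prob_\tau[E_q]\ \ge\ (1-2\tau)^q\,\prob_0[E_q]\ >\ \alpha .
\]
On $E_q$ the interval misses the true distance $1$, since $\delta<1$. This is a contradiction.
\end{proof}

\section{Estimability: Finite-trace distance}\label{sec:pos}

Section~\ref{ssec:fixed} deals with words of bounded length, and Section~\ref{ssec:unbounded} shows that longer words can be ignored. Section~\ref{ssec:alg} assembles the estimator.

\subsection{Estimates for bounded length}\label{ssec:fixed}

Chebyshev's inequality can replace the asymptotic confidence intervals of \cite{Goodman} used in \cite{DHKP}. Sample $N$ run prefixes of length $k$ from $\Mc_i$, and let $\tilde\pr_i(w)$ be the fraction whose trace starts with $w$.

\begin{lemma}\label{lem:sample}
With probability at least $1-k/(N\epsilon^2)$, every word $w$ with $1\le|w|\le k$ satisfies $|\tilde\pr_i(w)-\pr_i(w)|\le\epsilon$.
\end{lemma}

\begin{proof}
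The variance of $\tilde\pr_i(w)$ is at most $\pr_i(w)/N$, so $w$ fails with probability at most $\pr_i(w)/(N\epsilon^2)$. For each of the $k$ lengths, the numbers $\pr_i(w)$ sum to $1$.
\end{proof}

\subsection{Estimates for unbounded length}\label{ssec:unbounded}

\begin{definition}
Take independent runs of $\Mc_1$ and $\Mc_2$. The \emph{disagreement time} $T\in\{1,2,\dots,\infty\}$ is the first position at which their traces differ.
\end{definition}

The first lemma does not even use the Markov property.

\begin{lemma}\label{lem:key}
Every finite or infinite word $w$ longer than $k$ satisfies
\[
|\pr_1(w)-\pr_2(w)|\ \le\ \dft^k+\sqrt{\prob[k<T<\infty]}\,.
\]
\end{lemma}

\begin{proof}
By symmetry, assume $\pr_1(w)\ge\pr_2(w)$. Put $v=w{\downarrow}k$ and $d=\pr_1(w)-\pr_2(w)-\dft^k$; we may assume $d>0$. Since $\dft^k\ge\pr_1(v)-\pr_2(v)\ge\pr_1(w)-\pr_2(v)$, we have
\[
d\le\pr_2(v)-\pr_2(w),\qquad\text{and trivially}\qquad d\le\pr_1(w).
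\]
If the first trace starts with $w$, and the second starts with $v$ but not with $w$, then $k<T<\infty$. By independence,
\[
d^2\ \le\ \pr_1(w)\,\bigl(\pr_2(v)-\pr_2(w)\bigr)\ \le\ \prob[k<T<\infty].\qedhere
\]
\end{proof}

The second lemma says that runs which disagree at all tend to do so early.

\begin{lemma}\label{lem:tail}
Let both chains have at most $n$ states, and put $h=n^2$. For every integer $m\ge0$,
\[
\prob[mh<T<\infty]\ \le\ (1-p^h)^{2m}.
\]
\end{lemma}

\begin{proof}
The two runs form a Markov chain on at most $h$ pairs of states. Write $\prob_x$ for this chain started in $x=(s_1,s_2)$, and suppose that $\prob_x[T<\infty]>0$. We claim that
\begin{equation}\label{eq:block}
\prob_x[T>h]\le(1-p^h)^2 .
\end{equation}
A shortest path from $x$ to a pair with different labels repeats no pair. Extending it if necessary, we get paths $\pi_1$ from $s_1$ and $\pi_2$ from $s_2$, of length $h$, with different traces. If $p>\frac12$, then each state has just one successor, so the runs follow $\pi_1,\pi_2$ and $\prob_x[T>h]=0$. Let $p\le\frac12$.
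\begin{itemize}
\item If all paths of length $h$ from $s_1$ have the same trace, then $T\le h$ whenever the second run follows $\pi_2$.
\item Otherwise, whatever the second run does, one of these paths disagrees with it, and $T\le h$ whenever the first run follows that path.
\end{itemize}
A run follows a given path of length $h$ from its starting state with probability at least $p^{h-1}\ge2p^h$. In both cases, therefore, $\prob_x[T>h]\le1-2p^h$, which gives \eqref{eq:block}.

Now let $f(m)=\max_x\prob_x[mh<T<\infty]$, over all pairs $x$. By the Markov property at position $h+1$,
\[
\prob_x[(m+1)h<T<\infty]\le\prob_x[T>h]\,f(m).
\]
The left side is $0$ unless \eqref{eq:block} applies to $x$. So $f(m+1)\le(1-p^h)^2f(m)$, and the lemma follows from $f(0)\le1$.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem~3]{DHKP}}]\label{thm:trunc}
Let $\Mc_1$ and $\Mc_2$ have at most $n$ states each, and let $0<\epsilon<1$. Then
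\[
0\le\dft-\dft^{\le k}\le\epsilon
\qquad\text{for all}\qquad
k\ \ge\ n^2\left\lceil\frac{\log\epsilon}{\log(1-p^{n^2})}\right\rceil .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:tail} gives $\prob[k<T<\infty]\le\epsilon^2$. By Lemma~\ref{lem:key}, words longer than $k$ contribute at most $\dft^k+\epsilon$ to the supremum defining $\dft$. The other words contribute exactly $\dft^{\le k}$.
\end{proof}

For $\epsilon\ge1$ there is nothing to prove, as all distances lie in $[0,1]$.

\begin{remark}
The proof in \cite{DHKP} goes through the assertion that cutting any $w$ to $k$ letters changes $|\pr_1(w)-\pr_2(w)|$ by at most $\epsilon$. This needs a qualification for words of probability zero: if the chains emit $a^\omega$ and $b^\omega$, cutting $w=a^kb$ changes the difference from $0$ to $1$. Lemma~\ref{lem:key} is one-sided and holds for all words.
\end{remark}

\subsection{The estimator}\label{ssec:alg}

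If a bound $n$ is known, Lemma~\ref{lem:sample} and Theorem~\ref{thm:trunc} already give an estimator, and it looks only at labels. The problem in Section~\ref{sec:problem} does not supply $n$, but the runs show the states, so a substitute can be learnt. We spell out this step, which is left implicit in \cite{DHKP}.

\begin{lemma}\label{lem:size}
Given $p$ and $\epsilon,\beta\in(0,1)$, one can compute from finitely many samples of a chain $\Mc$ a number $n$ for which the following holds with probability at least $1-\beta$. Some chain $\Mc'$, with at most $n$ states and non-zero transition probabilities at least $p$, satisfies $\dtv(\Mc,\Mc')\le\epsilon$.
\end{lemma}

\begin{proof}
Keep the set $R$ of states seen so far, initially empty. In each round, put $r=|R|$ and sample $N_r$ run prefixes of length $r+1$, where $(1-\epsilon p^r)^{N_r}\le\beta2^{-r-1}$. If all of them stay in $R$, return $n=r$. Otherwise add their states to $R$ and repeat. Since $R$ grows, the procedure halts, and no value of $r$ occurs twice.

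Let $C\subseteq R$ consist of the states from which $R$ cannot be left. From any other state, some path of length at most $r+1$ ends outside $R$. So if $\mu(C)<1-\epsilon$, each sample leaves $R$ with probability at least $\epsilon p^r$, and the round returns with probability at most $\beta2^{-r-1}$. Summing over $r$, with probability at least $1-\beta$ the final round has $\mu(C)\ge1-\epsilon$. The set $C$ is closed under transitions. Let $\Mc'$ be the restriction of $\Mc$ to $C$, with $\mu$ conditioned on $C$. This conditioning changes every probability by at most $\epsilon$.
\end{proof}

\begin{theorem}\label{thm:est}
The finite-trace distance is estimable.
\end{theorem}

\begin{proof}
Put $\epsilon=\delta/14$. Apply Lemma~\ref{lem:size} to both chains with $\beta=\alpha/4$, let $n$ be the larger result, and choose $k$ as in Theorem~\ref{thm:trunc}. Draw $\lceil4k/(\alpha\epsilon^2)\rceil$ fresh prefixes of length $k$ from each chain, and return $[\tilde D-7\epsilon,\tilde D+7\epsilon]$, where
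\[
\tilde D=\max_{1\le|w|\le k}|\tilde\pr_1(w)-\tilde\pr_2(w)|.
\]
With probability at least $1-\alpha$, the conclusions of Lemmas~\ref{lem:sample} and~\ref{lem:size} hold for both chains. Then $\tilde D$ is within $4\epsilon$ of $\dft^{\le k}(\Mc_1',\Mc_2')$. By Theorem~\ref{thm:trunc}, this is within $\epsilon$ of $\dft(\Mc_1',\Mc_2')$, which is within $2\epsilon$ of $\dft(\Mc_1,\Mc_2)$.
\end{proof}

\section{Consequences and Discussion}\label{sec:disc}

Nothing in this section is needed for the theorems above.

\subsection{Infinite traces}

Estimability of $\dit$ is also stated in \cite{DHKP}. It follows from the next proposition by the proof of Theorem~\ref{thm:est}, with the maximum taken over words of length exactly $k$.

\begin{proposition}
Under the assumptions of Theorem~\ref{thm:trunc}, $|\dit-\dft^k|\le\epsilon$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:key} and~\ref{lem:tail} give $\dit\le\dft^k+\epsilon$. For the converse, assume by symmetry that $\dft^k=\pr_1(v)-\pr_2(v)$ with $|v|=k$. We may also assume $\pr_1(v)>\epsilon$, since otherwise $\dft^k\le\epsilon$. Let $\sigma=\sup_{w\in v\Sigma^\omega}\pr_1(w)$, and consider the event that two independent runs of $\Mc_1$ have the same infinite trace and that it starts with $v$. Its probability is at least $\pr_1(v)^2-\epsilon^2$, by Lemma~\ref{lem:tail} for two copies of $\Mc_1$. It is at most $\pr_1(v)\,\sigma$, by conditioning on the first run. Hence $\sigma\ge\pr_1(v)-\epsilon$, and $\dit\ge\sigma-\pr_2(v)\ge\dft^k-\epsilon$.
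\end{proof}

\subsection{Length of the horizon}

\noindent\textbf{Upper bound.} The linear algebra behind equivalence tests for probabilistic automata (see \cite{Tzeng}) shortens the blocks.

\begin{proposition}
Lemma~\ref{lem:tail} and Theorem~\ref{thm:trunc} hold with $2n$ in place of $n^2$. In particular, $k=2n\lceil p^{-2n}\ln(1/\epsilon)\rceil$ suffices.
\end{proposition}

\begin{proof}
The value of $h$ was used only to show that $\prob_x[T<\infty]>0$ implies $\prob_x[T\le h]>0$. So suppose that $\prob_x[T\le2n]=0$, where $x=(s_1,s_2)$. Form a deterministic chain by keeping one successor of each state of $\Mc_1$, and let $z=z_1z_2\cdots$ be its trace from $s_1$. The first trace starts with $z{\downarrow}2n$ with positive probability. By independence, the second does so almost surely, and hence so does the first. For $i\in\{1,2\}$ and $a\in\Sigma$, consider the sequence
\[
c_t=\prob_x[\text{letter $t$ of trace $i$ is $a$}]-\mathbf 1[z_t=a].
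\]
It has the form $c_t=u^{\top}A^{t-1}u'$, where $A$ is block diagonal and its blocks are the matrices of $\Mc_i$ and of the deterministic chain. Since $A$ has at most $2n$ rows and $c_1=\dots=c_{2n}=0$, the Cayley--Hamilton theorem gives $c_t=0$ for all $t$. Thus both traces equal $z$ almost surely, and $\prob_x[T<\infty]=0$.
\end{proof}

\noindent\textbf{Lower bound.} An exponential horizon is unavoidable, as a variant of a chain from \cite{DHKP} shows. Let $p\le\frac12$ and $n\ge2$, and let $\Mc_1$ emit $a^\omega$. Let $\Mc_2$ have states $1,\dots,n$ and start in state $1$. Each $j<n$ is labelled $a$, and moves to $j+1$ with probability $p$ and to $1$ otherwise. State $n$ is absorbing and labelled $b$. Then $\pr_2(a^t)\to0$, so $\dft=1$. Emitting $b$ takes $n-1$ consecutive forward moves, so $\dft^{\le k}\le kp^{n-1}$. Precision $\epsilon=\frac12$ therefore requires $k\ge\frac12p^{1-n}$.

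\section{Conclusions and Future Work}\label{sec:concl}

Both principal results of \cite{DHKP} have elementary proofs of a few paragraphs. For the positive one, the only fact about Markov chains needed for truncation is that two independent runs rarely disagree for the first time at a late step. Lemma~\ref{lem:key} holds for arbitrary random sequences, so it applies to any other model in which this probability can be bounded. For finite chains, a natural next step is to close the gap between the factors $p^{1-n}$ and $p^{-2n}$ in the two bounds on the horizon.

\begin{thebibliography}{99}

\bibitem{BS}
R.~R. Bahadur and L.~J. Savage.
The nonexistence of certain statistical procedures in nonparametric problems.
\emph{Ann. Math. Statist.}, 27:1115--1122, 1956.

\bibitem{BAJ}
A.~Banse, A.~Abate, and R.~M. Jungers.
Comparing labeled Markov chains: A Cantor-Kantorovich approach.
arXiv:2511.18103, 2025.

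\bibitem{BrS}
J.~Breitner and M.~Skorski.
Analytic formulas for R\'enyi entropy of hidden Markov models.
arXiv:1709.09699, 2017.

\bibitem{CK}
T.~Chen and S.~Kiefer.
On the total variation distance of labelled Markov chains.
In \emph{CSL-LICS}, 2014. arXiv:1405.2852.

\bibitem{CMR}
C.~Cortes, M.~Mohri, and A.~Rastogi.
On the computation of some standard distances between probabilistic automata.
In \emph{CIAA}, 2006.

\bibitem{Faster}
P.~Daca, T.~A. Henzinger, J.~K\v{r}et\'insk\'y, and T.~Petrov.
Faster statistical model checking for unbounded temporal properties.
In \emph{TACAS}, 2016.

\bibitem{DHKP}
P.~Daca, T.~A. Henzinger, J.~K\v{r}et\'insk\'y, and T.~Petrov.
Linear distances between Markov chains.
In \emph{CONCUR}, LIPIcs 59, pages 20:1--20:15, 2016. arXiv:1605.00186.

\bibitem{Donoho}
D.~L. Donoho.
One-sided inference about functionals of a density.
\emph{Ann. Statist.}, 16:1390--1420, 1988.

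\bibitem{Goodman}
L.~A. Goodman.
Simultaneous confidence intervals for contrasts among multinomial populations.
\emph{Ann. Math. Statist.}, 35:716--725, 1964.

\bibitem{HW}
W.~Hoeffding and J.~Wolfowitz.
Distinguishability of sets of distributions.
\emph{Ann. Math. Statist.}, 29:700--718, 1958.

\bibitem{JMLM}
M.~Jaeger, H.~Mao, K.~G. Larsen, and R.~Mardare.
Continuity properties of distances for Markov processes.
In \emph{QEST}, 2014.

\bibitem{Kiefer}
S.~Kiefer.
On computing the total variation distance of hidden Markov models.
In \emph{ICALP}, 2018. arXiv:1804.06170.

\bibitem{Survey}
J.~K\v{r}et\'insk\'y.
Survey of statistical verification of linear unbounded properties: Model checking and distances.
In \emph{ISoLA}, pages 27--45, 2016.

\bibitem{LPN}
R.~B. Lyngs\o, C.~N.~S. Pedersen, and H.~Nielsen.
Metrics and similarity measures for hidden Markov models.
In \emph{ISMB}, 1999.

\bibitem{Tzeng}
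W.-G. Tzeng.
A polynomial-time algorithm for the equivalence of probabilistic automata.
\emph{SIAM J. Comput.}, 21:216--227, 1992.

\end{thebibliography}

\end{document}
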